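\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ox}{\otimes}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\lst}{\mathrm{last}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Monodromy Eigenvectors as Averages]
{Monodromy Eigenvectors at a Root of Unity\\ as Averages over a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{qKZ connection, root of unity, monodromy, weight function, Bethe ansatz}
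\subjclass[2020]{81R50, 33D80, 39A13}

\begin{abstract}
Tarasov and Varchenko constructed eigenvectors of the monodromy of a qKZ-type
connection whose step is a root of unity. We give a short self-contained proof
of their theorem. The Bethe ansatz equations say that certain shift operators
generate a finite group, and the eigenvector is the average of the weight
function over this group. For the trigonometric qKZ connection, we derive the
required integral representation directly from the relations defining the
$R$-matrix.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

If the step of a multiplicative difference equation is a root of unity of order
$k$, then $k$ steps in one direction form a loop. Transport around the loop is a
monodromy operator. Tarasov and Varchenko \cite{TV3} found a Bethe ansatz for these
operators. The purpose of this paper is to prove their theorem in an elementary way,
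starting from the definitions.

\smallskip
Let $V$ be a complex vector space and $p$ a primitive $k$-th root of unity. We use
variables $t=(t_1,\dots,t_r)$, $z=(z_1,\dots,z_n)$ and, as in \cite{TV3}, display
only the arguments that are changed. Thus $F(pt_l;z)$ means $F(t;z)$ with $t_l$
replaced by $pt_l$. A discrete connection is given by $\End V$-valued functions
$K_1(z),\dots,K_n(z)$, and its monodromy operators are
\[
\tilde K_m(z)=K_m(p^{k-1}z_m)\cdots K_m(pz_m)\,K_m(z).
\]
An integral representation of the connection involves a $V$-valued weight function
$W(t;z)$ and scalar functions $\Phi_l(t;z)$, $\Psi_m(t;z)$, see Section~\ref{sec IR}.
Put
\begin{equation}\label{tilde}
\tilde\Phi_l(t;z)=\prod_{s=0}^{k-1}\Phi_l(p^st_l;z),\qquad
\tilde\Psi_m(t;z)=\prod_{s=0}^{k-1}\Psi_m(t;p^sz_m),
\end{equation}
\begin{align}\label{I}
I(t;z)={}&\sum_{d_1,\dots,d_r=0}^{k-1}W(p^{d_1}t_1,\dots,p^{d_r}t_r;z)\\
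\notag
&\times\prod_{l=1}^r\prod_{s=0}^{d_l-1}
\Phi_l(p^{d_1}t_1,\dots,p^{d_{l-1}}t_{l-1},p^st_l,t_{l+1},\dots,t_r;z).
\end{align}
The main theorem of \cite{TV3} says that if $\tilde\Phi_l(t^0;z^0)=1$ for all $l$, then
\[
\tilde K_m(z^0)\,I(t^0;z^0)=\tilde\Psi_m(t^0;z^0)\,I(t^0;z^0),\qquad m=1,\dots,n.
\]
We prove it for any connection with an integral representation in
Theorem~\ref{thm av}. We prove it for the qKZ connection on any weight subspace of a
tensor product of $U_q(\mathfrak{sl}_2)$ Verma modules in Corollary~\ref{cor main}.
As in the original theorem, the vector $I(t^0;z^0)$ is not asserted to be nonzero.

\smallskip
The proof in \cite{TV3} has three parts. The first is a calculus of discrete integrals
for additive connections, with transport coefficients, a Stokes formula, and boundary
terms. The second is a passage to logarithmic coordinates. The third, and deepest, is
the integral representation of the qKZ connection, with a description of its poles.
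This is quoted from earlier work; see \cite[Section~4]{TV2}, where the qKZ and
Gauss--Manin connections are identified by means of hypergeometric spaces and
evaluation modules over the quantum loop algebra.

We work instead with the operators
\begin{equation}\label{AB}
(A_lF)(t;z)=\Phi_l(t;z)\,F(pt_l;z),\qquad (B_mF)(t;z)=\Psi_m(t;z)\,F(t;pz_m).
\end{equation}
The Bethe ansatz equations mean $A_l^k=1$, and \eqref{I} is the sum of the translates
of $W$ under the resulting action of $(\Z/k\Z)^r$. The first part then reduces to the
invariance of a sum over a group, and the second is not needed. The third is replaced
by two observations.
\begin{itemize}
\item For two tensor factors, the weight function has only two terms as a polynomial
in $t_r$. They are visible at $t_r=0$ and $t_r=\infty$, and they produce the two
operators in the definition of the $R$-matrix.
\item The weight function is a sum of products. Moving a tensor factor from the first
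place to the last changes each product by a monomial in the operators \eqref{AB}.
\end{itemize}
No master function, loop algebra, or Yang--Baxter equation is used. We take from the
literature only the $R$-matrix itself, which is needed to state the theorem.

\subsection{Motivating Example}

Consider the qKZ connection with $n=2$, $r=1$. Put $\al_i(t)=1-q^{\La_i}t/z_i$ and
$\bt_i(t)=q^{\La_i}-t/z_i$. In the standard basis,
\[
W=\Bigl(\frac t{z_1}\bt_2(t),\ \frac t{z_2}\al_1(t)\Bigr),\qquad
\Phi_1=\ka\,\frac{\al_1(t)\al_2(t)}{\bt_1(pt)\bt_2(pt)},\qquad
\Psi_1=\frac{\bt_1(t)}{\al_1(t/p)}.
\]
The $R$-matrix interchanges the letters $\al$ and $\bt$ in $W$. Hence
\[
K_1W=\Bigl(\ka\frac t{z_1}\al_2(t),\ \frac t{z_2}\bt_1(t)\Bigr),\qquad
B_1W=\Bigl(\frac t{pz_1}\,\frac{\bt_1(t)\bt_2(t)}{\al_1(t/p)},\ \frac t{z_2}\bt_1(t)\Bigr).
\]
The second coordinates are equal, and $A_1$ takes the first coordinate of $B_1W$ to
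that of $K_1W$. If $A_1^k=1$, the two vectors become equal after applying
$1+A_1+\dots+A_1^{k-1}$. This gives $K_1I=B_1I$, and $k$ such steps give
$\tilde K_1I=\tilde\Psi_1I$.

\bigskip
The paper has two parts.
\begin{itemize}
\item \textbf{Section \ref{sec 2}:} We prove the general theorem by averaging.
\item \textbf{Sections \ref{sec 3} and \ref{sec 4}:} We define the qKZ connection,
prove its integral representation, and obtain its monodromy eigenvectors.
\end{itemize}

\smallskip
The theorem and formula \eqref{I} belong to \cite{TV3}, and our averaging step is an
operator form of the cancellation in \cite[Lemma~3.2]{TV3}. The same cancellation is
used in characteristic $p$ in \cite{TV4} and for vertex functions by Koroteev \cite{K}.
The spectrum of monodromy operators was studied earlier by Koroteev and Smirnov \cite{KS}.

Integral representations for the qKZ equations of \cite{FR} go back to Matsuo \cite{M},
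Reshetikhin \cite{R}, Varchenko \cite{V}, and Tarasov and Varchenko \cite{TV1,TV2}.
Splitting the equations into an exchange relation and a cyclic relation is a standard
device, going back to Smirnov's form factor axioms \cite{S}; for weight functions
see \cite{TV2}. Recursion \eqref{rec} below is the familiar expression of the weight
function through the creation operators of the algebraic Bethe ansatz,
cf.\ \cite{R,TV1}. Thus the identities in Section~\ref{sec 4} are known in substance.
Our contribution is the short route to them and from them to the eigenvectors.

\section{Eigensections of a resonant connection}\label{sec 2}

\subsection{Connection of rank 1}

Fix $(t^0;z^0)\in(\C^\times)^{r+n}$. Let $\Oc$ be the finite set of points obtained
from it by multiplying the coordinates by powers of $p$. All functions in this section
are functions on $\Oc$.

Nowhere vanishing scalar functions $\Phi_1,\dots,\Phi_r,\Psi_1,\dots,\Psi_n$ form a
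\emph{flat connection of rank~1} if the $r+n$ operators \eqref{AB} pairwise commute.
Written in terms of $\Phi_l,\Psi_m$, these are the usual flatness relations.

\begin{lem}\label{lem scalar}
For a flat connection of rank 1, the functions $\tilde\Phi_l$, $\tilde\Psi_m$ are
constant on $\Oc$, and $A_l^k=\tilde\Phi_l$, $B_m^k=\tilde\Psi_m$.
\end{lem}

\begin{proof}
Since $p^k=1$, the operators $A_l^k$, $B_m^k$ are multiplications by $\tilde\Phi_l$,
$\tilde\Psi_m$. They commute with all the operators \eqref{AB}, whose coefficients do
not vanish. So the two functions are invariant under every shift.
\end{proof}

\subsection{Integral representation}\label{sec IR}

For $V$-valued functions, write $F\equiv F'$ if $F-F'=\sum_l(A_l-1)G_l$ for some
$V$-valued functions $G_l$. Thus $A_lF\equiv F$. Congruences can be added. They can
also be multiplied by $\End V$-valued functions of $z$, since these commute with
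the $A_l$.

An \emph{integral representation} of $(K_m(z))$ is a flat connection of rank~1 together
with a $V$-valued function $W$ such that
\begin{equation}\label{IR}
B_mW\equiv K_mW,\qquad m=1,\dots,n.
\end{equation}

\subsection{Eigensections and eigenvalues}

\begin{thm}\label{thm av}
Suppose that an integral representation is given and that $\tilde\Phi_l(t^0;z^0)=1$
for $l=1,\dots,r$. Then, everywhere on $\Oc$ and for all $l,m$, the function \eqref{I}
satisfies
\begin{equation}\label{three}
A_lI=I,\qquad B_mI=K_mI,\qquad \tilde K_mI=\tilde\Psi_m(t^0;z^0)\,I.
\end{equation}
\end{thm}

\begin{proof}
Formula \eqref{I} reads $I=NW$, where
\[
N=\sum_{d_1,\dots,d_r=0}^{k-1}A_1^{d_1}\cdots A_r^{d_r}.
\]
By Lemma~\ref{lem scalar}, $A_l^k=1$, so $A_lN=NA_l=N$. Hence $A_lI=I$, and $N$ takes
congruent functions to equal ones. As $N$ commutes with $B_m$ and $K_m$, it turns
\eqref{IR} into $B_mI=K_mI$, that is,
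\[
K_m(z)\,I(t;z)=\Psi_m(t;z)\,I(t;pz_m).
\]
Using this at $z_m,pz_m,\dots,p^{k-1}z_m$ in turn, we get $\tilde K_mI=\tilde\Psi_mI$,
and $\tilde\Psi_m$ is constant.
\end{proof}

For $\nu\in\Z^n$, put $p^\nu z^0=(p^{\nu_1}z^0_1,\dots,p^{\nu_n}z^0_n)$. Let
$e_1,\dots,e_n$ be the standard basis of $\Z^n$.

\begin{cor}\label{cor sec}
Under the same assumptions, $J(\nu)=(B_1^{\nu_1}\cdots B_n^{\nu_n}I)(t^0;z^0)$ extends
$I(t^0;z^0)$ to a multi-valued flat eigensection over the orbit of $z^0$:
\[
J(\nu+e_m)=K_m(p^\nu z^0)\,J(\nu),\qquad
\tilde K_m(p^\nu z^0)\,J(\nu)=\tilde\Psi_m(t^0;z^0)\,J(\nu).
\]
\end{cor}

\begin{proof}
Apply $B_1^{\nu_1}\cdots B_n^{\nu_n}$ to the last two equalities in \eqref{three} and
evaluate at $(t^0;z^0)$.
\end{proof}

\begin{rem}
The general statements in \cite{TV3} concern $b$-periodic functions of additive
variables $s,x$ with step $b/k$. Such functions are exactly the functions of
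$t_l=e^{2\pi is_l/b}$, $z_m=e^{2\pi ix_m/b}$, and the step becomes $p=e^{2\pi i/k}$.
So Corollary~\ref{cor sec} gives Theorems 3.5, 3.6 and Corollary 3.7 of \cite{TV3}.
The equality $A_lI=I$ gives the independence of the base point up to a scalar,
\cite[Theorem~3.8]{TV3}.
\end{rem}

\section{Discrete qKZ connection}\label{sec 3}

The normalizations of $K_m$, $\Phi_l$, $\Psi_m$, $W$ below are those of \cite{TV3}.
Until Section~\ref{sec thm}, all identities are identities of rational functions of $t,z$.

\subsection{Verma modules and $R$-matrix}

Let $q,\ka\in\C^\times$, $q^2\ne1$, and $\La_1,\dots,\La_n\in\C$. The Verma module
$M_{\La_i}$ over $U_q(\mathfrak{sl}_2)$ has the basis $f^sv_i$, $s\ge0$, and
$q^hf^sv_i=q^{\La_i-2s}f^sv_i$. Let $V\subset M_{\La_1}\ox\dots\ox M_{\La_n}$ be the
span of the vectors
\[
f^{\vec r}=f^{r_1}v_1\ox\dots\ox f^{r_n}v_n,\qquad r_1+\dots+r_n=r.
\]
The trigonometric $R$-matrix $R(x)$ on $M_{\La_1}\ox M_{\La_2}$, see
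\cite[Section~3]{TV2}, is the weight-preserving operator, rational in $x$ on each weight
subspace, that fixes $v_1\ox v_2$ and satisfies
\begin{equation}\label{R}
\begin{aligned}
R(x)\,(f\ox q^h+x\cdot1\ox f)&=(f\ox1+x\,q^h\ox f)\,R(x),\\
R(x)\,(f\ox1+q^h\ox f)&=(f\ox q^h+1\ox f)\,R(x).
\end{aligned}
\end{equation}

\subsection{The qKZ operators}

Let $R_{i,i'}$ be the $R$-matrix of $M_{\La_i}\ox M_{\La_{i'}}$ at $x=z_i/z_{i'}$,
acting on $V$ in the factors $i,i'$ taken in this order. Put
\[
P_m(z)=R_{m,m-1}\cdots R_{m,1},\qquad Q_m(z)=R_{m,n}\cdots R_{m,m+1},\qquad
D_mf^{\vec r}=\ka^{r_m}f^{\vec r}.
\]
The qKZ operators are
\begin{equation}\label{K}
K_m(z)=P_m(pz_m)\,D_m\,Q_m(z).
\end{equation}

\subsection{Scalar transition functions}

Put
\[
\al_i(u)=1-q^{\La_i}u/z_i,\qquad \bt_i(u)=q^{\La_i}-u/z_i,\qquad
g(x)=\frac{q^{-2}-x}{1-x}.
\]
Note that $g(0)=q^{-2}$ and $g(\infty)=1$. Define
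\begin{equation}\label{PhiPsi}
\Phi_l=\ka\prod_{i=1}^n\frac{\al_i(t_l)}{\bt_i(pt_l)}\,
\prod_{j\ne l}\frac{g(t_j/t_l)}{g(pt_l/t_j)},\qquad
\Psi_m=\prod_{j=1}^r\frac{\bt_m(t_j)}{\al_m(t_j/p)}.
\end{equation}
For $S\subset\{1,\dots,r\}$, put $A_S=\prod_{l\in S}A_l$. The argument $pt_S$ means
that every $t_l$ with $l\in S$ is multiplied by $p$.

\begin{lem}\label{lem shift}
The operators \eqref{AB} with coefficients \eqref{PhiPsi} pairwise commute, and
\begin{equation}\label{AS}
A_SB_mF=\ka^{|S|}\prod_{\substack{l\in S\\ i\ne m}}\frac{\al_i(t_l)}{\bt_i(pt_l)}\,
\prod_{j\notin S}\frac{\bt_m(t_j)}{\al_m(t_j/p)}\,
\prod_{\substack{l\in S\\ j\notin S}}\frac{g(t_j/t_l)}{g(pt_l/t_j)}\cdot F(pt_S;pz_m).
\end{equation}
\end{lem}

\begin{proof}
Each fraction in \eqref{PhiPsi} couples two variables. Compose, in any order, the
operators corresponding to some set of variables. A fraction coupling a variable of the
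set to a variable outside it occurs once and is not shifted. Two coupled variables of
the set contribute two fractions, the second being shifted by the operator on the left.
For the ordered pairs $(t_l,t_j)$, $(t_l,z_m)$, $(z_m,t_l)$, these contributions are
\[
\frac{g(t_j/t_l)}{g(pt_l/t_j)}\,\frac{g(pt_l/t_j)}{g(t_j/t_l)},\qquad
\frac{\al_m(t_l)}{\bt_m(pt_l)}\,\frac{\bt_m(pt_l)}{\al_m(t_l)},\qquad
\frac{\bt_m(t_l)}{\al_m(t_l/p)}\,\frac{\al_m(t_l/p)}{\bt_m(t_l)}.
\]
All three equal $1$, which proves both statements.
\end{proof}

\subsection{Weight function}

For a total order $\prec$ on $\{1,\dots,n\}$, put
\[
w^\prec_i(u)=\frac u{z_i}\prod_{i'\prec i}\al_{i'}(u)\prod_{i'\succ i}\bt_{i'}(u).
\]
We omit the superscript for the usual order. A \emph{coloring} is a map
$c:\{1,\dots,r\}\to\{1,\dots,n\}$. Let $c_{\vec r}$ be the nondecreasing coloring that
takes each value $i$ exactly $r_i$ times. The weight function is
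\begin{equation}\label{W}
W=\sum_{\vec r}\ \prod_{i=1}^n\frac{q^{r_i(r_i-1)}}{[r_i]!}\
\Sym\Bigl(\prod_{j=1}^rw_{c_{\vec r}(j)}(t_j)\prod_{l<j}q^2g(t_l/t_j)\Bigr)f^{\vec r}.
\end{equation}
Here $\Sym$ is the sum over all permutations of the variables $t_j$, and
$[s]!=\prod_{a=1}^s\frac{1-q^{2a}}{1-q^2}$. The factorials cancel, as we are about to
see, and this defines $W$ also when some of them vanish.

For a coloring $c$, put $f^c=f^{\vec r}$ with $r_i=|c^{-1}(i)|$, and define
\begin{equation}\label{U}
U_c^\prec=\prod_{j=1}^rw^\prec_{c(j)}(t_j)\prod_{c(l)\prec c(j)}g(t_l/t_j)\cdot f^c,
\qquad U^\prec=\sum_cU_c^\prec.
\end{equation}

\begin{lem}\label{lem U}
The function $U^\prec$ is a polynomial in $t$, and $W=q^{r(r-1)}U$.
\end{lem}

\begin{proof}
The function $U^\prec$ is symmetric in $t$, so its product with
$\prod_{l<j}(t_l-t_j)$ is a skew-symmetric polynomial. Such a polynomial is divisible by
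$\prod_{l<j}(t_l-t_j)$, and the first claim follows.

We recall the proof of the classical identity \cite[Section~III.1]{Mac}
\[
\Sym\prod_{1\le l<j\le s}q^2g(t_l/t_j)=[s]!.
\]
The left side is a polynomial by the same argument, and it is homogeneous of degree $0$.
So it is a constant. Letting all $t_l/t_{l+1}\to0$, we find that the constant is
$\sum_{\sigma\in S_s}q^{2\operatorname{inv}(\sigma)}=[s]!$.

Now group the permutations $\sigma$ in \eqref{W} by the coloring
$c=c_{\vec r}\circ\sigma^{-1}$. Summation over the orderings within each color cancels
the factorials. What remains is $U_c$ times $q$ to the power
$\sum_ir_i(r_i-1)+2\sum_{i<i'}r_ir_{i'}=r(r-1)$.
\end{proof}

\section{Integral representation and eigenvectors}\label{sec 4}

\subsection{Exchange of two neighbors}

\begin{lem}\label{lem ex}
Suppose that $i$ immediately precedes $i'$ in the order $\prec$, and let $\prec'$ be the
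order with $i,i'$ interchanged. Then $R_{i,i'}\,U^\prec=U^{\prec'}$.
\end{lem}

\begin{proof}
First let $n=2$, $(i,i')=(1,2)$, and $x=z_1/z_2$. Denote the two functions of
$t_1,\dots,t_r$ by $U_{[r]}$ and $U'_{[r]}$. Separating the variable $u=t_r$ in
\eqref{U}, we have
\[
U_{[r]}=\sum_c\Bigl(\frac u{z_1}\,\bt_2(u)\prod_{c(j)=2}g(u/t_j)\cdot f\ox1
+\frac u{z_2}\,\al_1(u)\prod_{c(j)=1}g(t_j/u)\cdot1\ox f\Bigr)U_c,
\]
where $c$ runs over the colorings of $\{1,\dots,r-1\}$. Let $r_1,r_2$ be the sizes of
the two colors of $c$. The operator in parentheses equals
\begin{alignat*}2
&\frac u{z_1}\bigl(q^{\La_2-2r_2}f\ox1+x\cdot1\ox f\bigr)+O(u^2)
&&\qquad\text{as }u\to0,\\
-&\frac{u^2}{z_1z_2}\bigl(f\ox1+q^{\La_1-2r_1}\cdot1\ox f\bigr)+O(u)
&&\qquad\text{as }u\to\infty.
\end{alignat*}
The two powers of $q$ here are the eigenvalues of $1\ox q^h$ and $q^h\ox1$ on $U_c$.
By Lemma~\ref{lem U}, $U_{[r]}$ is a polynomial in $u$, so these asymptotics determine it:
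\begin{equation}\label{rec}
U_{[r]}=\Bigl(\frac u{z_1}(f\ox q^h+x\cdot1\ox f)
-\frac{u^2}{z_1z_2}(f\ox1+q^h\ox f)\Bigr)U_{[r-1]}.
\end{equation}
Interchanging the roles of the two factors, we also get
\[
U'_{[r]}=\Bigl(\frac u{z_1}(f\ox1+x\,q^h\ox f)
-\frac{u^2}{z_1z_2}(f\ox q^h+1\ox f)\Bigr)U'_{[r-1]}.
\]
By \eqref{R}, $R(x)$ intertwines the operators in these two recursions. It also fixes
$U_{[0]}=U'_{[0]}=v_1\ox v_2$. Hence $R(x)U_{[r]}=U'_{[r]}$ by induction on $r$.

For arbitrary $n$, fix the set $T=c^{-1}(\{i,i'\})$ and the values of $c$ outside $T$.
The corresponding part of $U^\prec$ is the two-factor function of $(t_j)_{j\in T}$,
placed in the factors $i,i'$, times a vector in the other factors. Indeed, every other
color lies on the same side of $i$ and $i'$, so the remaining scalar factors in
\eqref{U} do not depend on $c|_T$. For the same reason they are equal for $\prec$ and
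$\prec'$. Apply the case $n=2$ to each part.
\end{proof}

\subsection{From the first place to the last}

Fix $m$. The superscripts ``first'' and ``last'' refer to the orders obtained from the
usual one by moving $m$ to the first and to the last place.

\begin{lem}\label{lem cyc}
For a coloring $c$ and $S=c^{-1}(m)$, we have $A_SB_mU_c^{\fst}=D_mU_c^{\lst}$.
\end{lem}

\begin{proof}
By \eqref{U},
\begin{align*}
U_c^{\fst}&=\prod_{l\in S,\ i\ne m}\bt_i(t_l)\ \prod_{j\notin S}\al_m(t_j)
\prod_{l\in S,\ j\notin S}g(t_l/t_j)\cdot E\,f^c,\\
U_c^{\lst}&=\prod_{l\in S,\ i\ne m}\al_i(t_l)\ \prod_{j\notin S}\bt_m(t_j)
\prod_{l\in S,\ j\notin S}g(t_j/t_l)\cdot E\,f^c,
\end{align*}
with the same scalar function $E$. It involves $z_m$ and $(t_l)_{l\in S}$ only through
$\prod_{l\in S}(t_l/z_m)$, so $E(pt_S;pz_m)=E(t;z)$. Take $F=U_c^{\fst}$ in \eqref{AS}.
The three denominators cancel the three shifted products of the first line, and the
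three numerators are the products of the second line. Finally,
$\ka^{|S|}f^c=D_mf^c$.
\end{proof}

\subsection{Theorem on integral representation}\label{sec thm}

Call a point $(t^0;z^0)\in(\C^\times)^{r+n}$ \emph{regular} if the $R$-matrices in
\eqref{K} have no poles on its orbit $\Oc$ and its coordinates satisfy
\[
t_l^k\ne q^{\pm k\La_i}z_i^k,\qquad t_l^k\ne t_j^k,\qquad t_l^k\ne q^{2k}t_j^k
\qquad\text{for all $i$ and all $l,j$ with $l\ne j$},
\]
the first condition being imposed for every $l$. For $k>1$, regularity says only that
no denominator vanishes in the factors of $\tilde K_m(z^0)$, in \eqref{I}, or in
\eqref{bae} and \eqref{eig} below. This is understood in \cite{TV3}, since otherwise
those formulas are undefined. On the orbit of a regular point, all the functions
$\al_i(t_l)$, $\bt_i(t_l)$, $g(t_l/t_j)$ are finite and nonzero. So the preceding
identities can be restricted to $\Oc$.

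\begin{thm}\label{thm IR}
On the orbit of a regular point, the functions \eqref{PhiPsi} and \eqref{W} form an
integral representation of the qKZ connection.
\end{thm}

\begin{proof}
The connection of rank 1 is flat by Lemma~\ref{lem shift}. Moving $m$ to the right one
place at a time, we get $P_mU^{\fst}=U$ and $Q_mU=U^{\lst}$ from Lemma~\ref{lem ex}.
Since $A_SF\equiv F$ for every $F$, Lemma~\ref{lem cyc} summed over $c$ gives
$B_mU^{\fst}\equiv D_mU^{\lst}$. Therefore
\[
B_mU=P_m(pz_m)\,B_mU^{\fst}\equiv P_m(pz_m)\,D_mU^{\lst}=K_mU.
\]
By Lemma~\ref{lem U}, this is \eqref{IR}.
\end{proof}

\subsection{Eigenvectors of the monodromy operators}

\begin{cor}[{\cite[Corollary 5.7]{TV3}}]\label{cor main}
Let $p$ be a primitive $k$-th root of unity, and let a regular point $(t^0;z^0)$ satisfy
\begin{equation}\label{bae}
\ka^k\prod_{i=1}^n\frac{1-q^{k\La_i}t_l^k/z_i^k}{q^{k\La_i}-t_l^k/z_i^k}\,
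\prod_{j\ne l}\frac{q^{2k}-t_l^k/t_j^k}{1-q^{2k}t_l^k/t_j^k}=1,\qquad l=1,\dots,r.
\end{equation}
Define $I$ by \eqref{I}, \eqref{PhiPsi}, \eqref{W}. Then for $m=1,\dots,n$,
\begin{equation}\label{eig}
\tilde K_m(z^0)\,I(t^0;z^0)=
\prod_{j=1}^r\frac{q^{k\La_m}-(t_j^0/z_m^0)^k}{1-q^{k\La_m}(t_j^0/z_m^0)^k}\cdot I(t^0;z^0).
\end{equation}
Moreover, $I(t^0;z^0)$ extends to a multi-valued flat section over the orbit of $z^0$
on which the monodromy operators act by the same scalars.
\end{cor}

\begin{proof}
With $x=t_l/t_j$, we have
\[
\frac{g(t_j/t_l)}{g(pt_l/t_j)}=\frac{(1-px)(q^2-x)}{(1-x)(1-pq^2x)}.
\]
Apply the identity $\prod_{s=0}^{k-1}(a-p^sb)=a^k-b^k$ to each linear factor in
\eqref{tilde}. It shows that the left side of \eqref{bae} is $\tilde\Phi_l$ and that
the scalar in \eqref{eig} is $\tilde\Psi_m(t^0;z^0)$. By Theorem~\ref{thm IR},
Theorem~\ref{thm av} and Corollary~\ref{cor sec} apply and give both statements.
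\end{proof}

\end{document}
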